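\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\dbar}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Polarised endomorphisms inside smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paranjape--Srinivas and Beauville showed that a smooth nonlinear hypersurface of dimension $m\ge3$ has no endomorphism of degree greater than one.

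We bound the dimension of those of its subvarieties, however singular, which have a polarised endomorphism. For quadrics, cubics and quartics we find the exact maximum in every dimension. It grows like $\frac34m$, $\frac23m$ and $\frac35m$ respectively.

Above the same threshold we prove that finite morphisms from a fixed polarised variety have bounded degree.

These results follow from a sharp lower bound on the regularity of the sheaves of differentials of any variety finite over the hypersurface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X\subset\PP^{m+1}$ be a smooth complex hypersurface of dimension $m\ge1$ and degree $e\ge2$. An endomorphism $\psi$ of a projective variety $Z$ is \emph{polarised} if $\psi^*A\cong A^q$ for some ample line bundle $A$ and some $q\ge2$. Toric varieties and abelian varieties have such endomorphisms. So does any subvariety of a projective space which is periodic under an endomorphism of degree greater than one.

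How large can $n=\dim Z$ be if such a $Z$ lies in $X$, or more generally has a finite morphism $f\colon Z\to X$? For a linear subspace the Lefschetz theorem gives $n\le m/2$. But that argument uses the degree of $Z$, over which we have no control in general. We will see that the bound $m/2$ is false.

\subsection*{Equal dimensions}
The case $n=m$ is well understood. Lazarsfeld \cite{La1} proved that the only smooth variety of positive dimension onto which $\PP^m$ maps is $\PP^m$. Paranjape--Srinivas \cite{PS} excluded endomorphisms of degree greater than one for quadrics with $m\ge3$. Beauville \cite{Be} did the same for $e\ge3$ and $m\ge2$, using a Chern number inequality of Amerik--Rovinsky--Van de Ven \cite{ARV}. For $m\ge3$, morphisms onto $X$ from a fixed smooth $m$-fold of Picard number one have bounded degree. This is due to Amerik \cite{Am} for quadrics and to Kawakami--Totaro \cite{KT} in general.

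The work closest to ours is \cite{KT}. For a finite surjection from a normal variety, the trace splits the pullback of differential forms. Thus a nonzero group $H^i(\Omega_X^j(t))$ with $i,t>0$ injects into the corresponding group on $Z$. If $f^*\cO(1)$ is sufficiently positive, this contradicts Fujita's vanishing theorem. We borrow this last step. When $n<m$, however, there is no trace to split the pullback. We know of no published extension of these theorems to that case.

\subsection*{Joins}
Any extension has to allow for the following example. Take $g$ smooth plane cubics $G_i=0$ in disjoint sets of variables. Their join lies in a smooth cubic hypersurface,
\begin{equation}\label{join}
Z=\{G_1=\dots=G_g=0\}\ \subset\ X=\{G_1+\dots+G_g=0\}\ \subset\ \PP^{3g-1}.
\end{equation}
Multiplication by $2$ on each curve induces a polarised endomorphism of $Z$. Here $n+1=\frac23(m+2)$. Joins of quadric surfaces give the ratio $\frac34$ inside quadrics. Joins of Kummer surfaces give $\frac35$ inside quartics, once we add variables to remove the singularities. We will prove that all three constructions are optimal.

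\subsection*{Isotropy}
In place of the trace we use a pair of cohomology classes on $X$ whose product is a nonzero multiple of $c_1(\cO(1))^n$. Neither can vanish on an $n$-fold which is finite over $X$.

Let $F$ be the equation of $X$, let $y$ be a point of the affine cone and set $b=dF(y)$. The pairs $(y,b)$ satisfy the isotropy condition
\begin{equation}\label{iso}
\sum\nolimits_i db_i\wedge dy_i\ =\ 0.
\end{equation}
We build one class from powers of $db$ and the other from powers of $dy$. Their product expands as a sum over permutations. Equation \eqref{iso} removes every term except those that give $c_1(\cO(1))^n$.

The price is that the classes have coefficients in an exterior power of $T_X$, not in a line bundle. For our first class this is the $(m-n)$th power. Two Koszul complexes of length at most $m-n$ then bring us back to line bundles, with a loss that we can count exactly.

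\subsection*{Results}
In all of the statements below $Z$ may have arbitrary singularities. The basic one concerns Castelnuovo--Mumford regularity; see Theorem \ref{main} and Proposition \ref{linear}.

\begin{Thm*}
Let $f\colon Z\to X$ be a finite morphism from a projective variety of dimension $n$, and suppose that $k:=2n-m$ is positive. Then, with respect to $f^*\cO(1)$,
$$
\reg\Omega_Z^{k-1}\ \ge\ k(e-1).
$$
For $e\ge3$, equality holds when $Z$ is a smooth transverse linear section of $X$.
\end{Thm*}

To apply it, set
\begin{equation}\label{lambda}
\lambda_2:=\frac34,\qquad\lambda_e:=\frac{e-1}{2e-3}\quad\text{for }e\ge3.
\end{equation}
Thus $\lambda_3=\frac23$, $\lambda_4=\frac35$, and $\lambda_e$ decreases to the ratio $\frac12$ of linear subspaces. Corollary \ref{endo} and Theorem \ref{examples} give the following.

\begin{Thm*}
If $Z$ has a polarised endomorphism and a finite morphism to $X$ then
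\begin{equation}\label{bound}
\dim Z\ \le\ \big\lfloor\lambda_e(m+2)\big\rfloor-1.
\end{equation}
For $e=2,3,4$ and every $m$, equality holds for a subvariety $Z$ of some smooth $X$. We may take $Z$ to be invariant under an endomorphism of $\PP^{m+1}$ given by quartic forms.
\end{Thm*}

So our question has a complete answer in degrees up to four. For $e\ge5$ we do not determine the exact maximum. Our examples then achieve \eqref{bound} with $\lambda_e$ replaced by
$$
\frac{2e-1}{4e-4}\ =\ \lambda_e-\frac1{4(e-1)(2e-3)}\,,
$$
so the two slopes differ by at most $\frac1{112}$.

The boundedness theorems of \cite{Am,KT} for hypersurfaces extend to the whole range excluded by \eqref{bound}. Moreover the bound depends only on the source (Theorem \ref{bounded}).

\begin{Thm*}
For any projective variety $Z$ with an ample line bundle $A$ there is a number $d_0$ with the following property. If $\dim Z+1>\lambda_e(m+2)$, and $f\colon Z\to X$ is a morphism with $f^*\cO(1)$ numerically equivalent to $dA$, then $d<d_0$.
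\end{Thm*}

For $e\le4$ the range of dimensions is again the best possible. A consequence is a case of the dynamical Mordell--Lang conjecture. Under an endomorphism of $\PP^{m+1}$ of degree greater than one, a subvariety with dimension in this range is mapped into $X$ by only finitely many iterates (Corollary \ref{DML}).

For projective space itself we get the following; see Corollary \ref{Pn} and Proposition \ref{Pnex}.

\begin{Thm*}
Fix $n\ge1$ and $e\ge3$. The least dimension $m$ of a smooth hypersurface of degree $e$ receiving a nonconstant morphism from $\PP^n$ satisfies
$$
2n-\Big\lfloor\frac n{e-1}\Big\rfloor\ \le\ m\ \le\ 2n-\Big\lfloor\frac{n+1}e\Big\rfloor.
$$
\end{Thm*}

The two sides agree when $n\le2e-3$, for instance, but not in general.

It costs nothing to let $X$ be a smooth complete intersection, so we prove all of the obstructions in that generality. Each further equation strengthens them.

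\medskip\noindent\textbf{Notation.}
We work over $\C$, and varieties are reduced and irreducible. We write $\Omega_Z^j$ for the $j$th exterior power of the sheaf of K\"ahler differentials, without removing torsion or taking double duals. The projective space $\PP(V)$ parameterises lines in $V$. Smooth $(p,q)$-forms with values in a holomorphic bundle $B$ are denoted $\cA^{p,q}(B)$. We use GAGA and the Dolbeault isomorphism without comment.

Given an ample and globally generated line bundle $L$, the regularity $\reg\cG$ of a coherent sheaf is the infimum of the integers $\rho$ such that $H^i(\cG\otimes L^t)=0$ whenever $i>0$ and $i+t\ge\rho$.

\section{Four forms on a complete intersection}\label{forms}
Fix a vector space $V$ and a smooth complete intersection
$$
X=\{F_1=\dots=F_r=0\}\ \subset\ \PP(V)
$$
of dimension $m$, where $r\ge1$ and $\deg F_a=e_a\ge2$. We single out the first equation and set
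$$
e:=e_1,\qquad\eps:=\sum\nolimits_{a\ge2}(e_a-1).
$$
So $\eps=0$ for a hypersurface. The results are strongest when $e_1$ is the largest degree.

\subsection{The tangent bundle}
Since $X$ is smooth, the derivatives of the $F_a$ give a surjection from $V\otimes\cO_X$ to $\cN:=\bigoplus_a\cO_X(e_a-1)$. Its kernel $T$ contains the tautological line bundle by Euler's formula. We get exact sequences of vector bundles
\begin{gather}
0\To T\To V\otimes\cO_X\To\cN\To0,\label{seq1}\\
0\To\cO_X(-1)\To T\To E\To0,\label{seq2}
\end{gather}
where $E=T_X(-1)$ has rank $m$. Taking determinants,
\begin{equation}\label{det}
\det E^*\ \cong\ \cO_X(e-2+\eps).
\end{equation}
We identify $E^*$ with the bundle of linear functions on $T$ which vanish on $\cO_X(-1)$.

\subsection{The forms}
By a \emph{lift} we mean a holomorphic map $y\colon U\to V\smallsetminus\{0\}$ which lifts the inclusion of an open set $U\subset X$ in $\PP(V)$. Two lifts differ by a nowhere zero holomorphic function $u$. A form with values in $B(t)$ is the same as a $B$-valued form for each lift, which is multiplied by $u^t$ when $y$ is replaced by $uy$.

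Fix a hermitian metric on $V$. Given a lift, define
\begin{itemize}
\item $b:=dF_1|_y\in V^*$,
\item $\sigma\in V$, the unique vector orthogonal to $T$ with $dF_a|_y(\sigma)=\delta_{a1}$ for all $a$,
\item $\tau\in V^*$, the unique linear function with $\tau(y)=1$ which vanishes on the orthogonal complement of $y$.
\end{itemize}
Here $b$ is holomorphic, while $\sigma$ and $\tau$ are smooth. Changing the lift has the effect
\begin{equation}\label{scale}
(y,\,b,\,\sigma,\,\tau)\ \longmapsto\ (uy,\ u^{e-1}b,\ u^{1-e}\sigma,\ u^{-1}\tau).
\end{equation}

\begin{Lemma}\label{four}
The following are globally defined $\dbar$-closed forms on $X$:
\begin{align*}
\theta&:=dy\bmod y\ \in\ \cA^{1,0}\big(E(1)\big), &
\phi&:=db|_T\ \in\ \cA^{1,0}\big(E^*(e-1)\big),\\
\kappa&:=\dbar\sigma\bmod y\ \in\ \cA^{0,1}\big(E(1-e)\big), &
\eta&:=\dbar\tau|_T\ \in\ \cA^{0,1}\big(E^*(-1)\big).
\end{align*}
\end{Lemma}

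\begin{proof}
Applying $d$ to $F_a(y)=0$ and $\dbar$ to $dF_a|_y(\sigma)=\delta_{a1}$ shows that $dy$ and $\dbar\sigma$ take values in $T$. Since $b(y)=eF_1(y)=0$ and $b(dy)=0$, we have $(db)(y)=0$. Applying $\dbar$ to $\tau(y)=1$ gives $(\dbar\tau)(y)=0$. So $\phi$ and $\eta$ take values in $E^*$.

Under \eqref{scale}, $dy$ becomes $u\,dy$ plus a multiple of $y$. Similarly $db$ becomes $u^{e-1}db$ plus a multiple of $b$, and $b$ vanishes on $T$. The forms $\dbar\sigma$ and $\dbar\tau$ scale like $\sigma$ and $\tau$ because $u$ is holomorphic. Thus all four forms are global, with the stated twists.

Finally $\theta$ and $\phi$ are holomorphic. The forms $\dbar\sigma$ and $\dbar\tau$ are $\dbar$-closed and take values in holomorphic subbundles, so their images $\kappa$ and $\eta$ under holomorphic bundle maps are $\dbar$-closed too.
\end{proof}

Each of these is classical. The form $\theta$ is the identity of $T_X$, and $\phi$ is a component of the projective second fundamental form \cite{GH}. The forms $\kappa$ and $\eta$ come from the extension classes of \eqref{seq1} and \eqref{seq2}.

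\subsection{Products}
We multiply forms with values in $\Lambda^\bullet E$ by wedging both the form parts and the bundle parts, and do the same for $\Lambda^\bullet E^*$. In particular any two $E$-valued $1$-forms \emph{commute}. We write $\langle\ ,\ \rangle$ for the wedge product of forms combined with the determinant pairing $\Lambda^pE^*\otimes\Lambda^pE\to\cO_X$. Twists add under these operations, and products of $\dbar$-closed forms are $\dbar$-closed.

Let $\omega:=\dbar\partial\log|y|^2$. This is a nonzero constant multiple of the Fubini--Study form.

\begin{Lemma}\label{pairs}
There is a global smooth $(1,0)$-form $\rho$ on $X$ such that
$$
\langle\phi,\theta\rangle=0,\qquad
\langle\eta,\theta\rangle=\omega,\qquad
\langle\phi,\kappa\rangle=-(e-1)\omega-\dbar\rho.
$$
\end{Lemma}

\begin{proof}
We may compute each pairing in dual coordinates on $V^*$ and $V$. The first is $\sum db_i\wedge dy_i=d\big(b(dy)\big)=0$, which is \eqref{iso}. Since $\tau(dy)=\partial\log|y|^2$, the second is $\sum\dbar\tau_i\wedge dy_i=\dbar\big(\tau(dy)\big)=\omega$. The third is
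$$
\sum db_i\wedge\dbar\sigma_i\ =\ -\dbar\Big(\sum\sigma_i\,db_i\Big).
$$
Now $b(\sigma)=1=\tau(y)$, so \eqref{scale} adds $(e-1)\,du/u$ to $\sum\sigma_i\,db_i$ and adds $du/u$ to $\tau(dy)$. Therefore
$$
\rho:=\sum\sigma_i\,db_i-(e-1)\,\tau(dy)
$$
is independent of the lift, and has the required property.
\end{proof}

Fix integers $0\le j\le n\le m$ and define the $\dbar$-closed forms
\begin{align*}
\alpha_j&:=\phi^j\eta^{n-j}\ \in\ \cA^{j,\,n-j}\big((\Lambda^nE^*)(je-n)\big),\\
\beta_j&:=\kappa^j\theta^{n-j}\ \in\ \cA^{n-j,\,j}\big((\Lambda^nE)(n-je)\big).
\end{align*}

\begin{Prop}\label{product}
In $H^n(X,\Omega^n_X)$ we have
$$
\big[\langle\alpha_j,\beta_j\rangle\big]\ =\ \pm\,j!\,(n-j)!\,(e-1)^j\,[\omega]^n.
$$
\end{Prop}

\begin{proof}
For $1$-forms $\xi_1,\dots,\xi_n$ with values in $E^*$ and $\zeta_1,\dots,\zeta_n$ with values in $E$, we claim that
\begin{equation}\label{perm}
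\langle\xi_1\cdots\xi_n,\,\zeta_1\cdots\zeta_n\rangle\ =\ (-1)^{\frac{n(n-1)}2}\sum_{\pi\in S_n}\ \prod_{i=1}^n\langle\xi_i,\zeta_{\pi(i)}\rangle.
\end{equation}
By linearity we may take each $\xi_i$ and $\zeta_i$ to be a scalar $1$-form times a vector. Expand the determinant on the left. The sign of $\pi$ is cancelled by putting the form parts of the $\zeta_i$ in the order $\pi(1),\dots,\pi(n)$. Interleaving them with the form parts of the $\xi_i$ then gives the overall sign in \eqref{perm}.

Apply this to $\alpha_j$ and $\beta_j$. By Lemma \ref{pairs} a term is zero if it matches any $\phi$ with a $\theta$. In the remaining terms the $j$ copies of $\phi$ use up all $j$ copies of $\kappa$, so every $\eta$ is matched with a $\theta$. There are $j!(n-j)!$ such terms. Each equals
$$
\langle\phi,\kappa\rangle^j\wedge\langle\eta,\theta\rangle^{n-j}\ =\ (-1)^j\big((e-1)\omega+\dbar\rho\big)^j\wedge\omega^{n-j}.
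$$
Passing to Dolbeault cohomology gives the result.
\end{proof}

When $X$ is a hypersurface and $n=m$, the coefficients are line bundles. This is then close to the calculation of cup products in the Jacobian ring by Carlson--Griffiths \cite{CG}. What matters for us is that $n$ can be smaller.

\section{Nonvanishing}\label{nonvan}
Fix a projective variety $Z$ of dimension $n\ge1$ and a finite morphism $f\colon Z\to X$. We set
$$
L:=f^*\cO_X(1),\qquad c:=m-n\ge0,\qquad k:=2n-m=n-c.
$$

\subsection{Pulling back}
For any vector bundle $B$ on $X$, the map $f^*\Omega_X^j\to\Omega_Z^j$ induces a pullback $H^i(X,\Omega^j_X\otimes B)\to H^i(Z,\Omega_Z^j\otimes f^*B)$.

\begin{Prop}\label{survive}
For every $0\le j\le n$ the class
$$
f^*[\alpha_j]\ \in\ H^{n-j}\big(Z,\ \Omega_Z^j\otimes f^*\Lambda^nE^*\otimes L^{je-n}\big)
$$
is nonzero.
\end{Prop}

\begin{proof}
Choose a projective resolution of singularities $\widetilde Z\to Z$, and let $g\colon\widetilde Z\to X$ be its composition with $f$. If $f^*[\alpha_j]=0$ then $g^*[\alpha_j]=0$, so the form $g^*\alpha_j$ is $\dbar$-exact. Since $g^*\beta_j$ is $\dbar$-closed, the $(n,n)$-form $g^*\langle\alpha_j,\beta_j\rangle$ is also $\dbar$-exact. Its integral over $\widetilde Z$ is therefore zero.

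But by Proposition \ref{product} this integral is a nonzero multiple of $\int_{\widetilde Z}g^*\omega^n$, and so of the intersection number $(L^n)$. This is positive because $L$ is ample.
\end{proof}

\subsection{Reduction to line bundles}
Wedging with the nowhere zero section in \eqref{seq2} gives the exact Koszul complex
\begin{equation}\label{K1}
0\to\cO(-c)\to T(1-c)\to\dots\to(\Lambda^{c-1}T)(-1)\to\Lambda^cT\to\Lambda^cE\to0.
\end{equation}
For each $p\ge0$, the sequence \eqref{seq1} gives the exact complex
\begin{equation}\label{K2}
0\to\Lambda^pT\to\Lambda^pV\otimes\cO\to\Lambda^{p-1}V\otimes\cN\to\dots\to\Sym^p\cN\to0.
\end{equation}
(After splitting \eqref{seq1} locally, its exactness reduces to that of the Koszul complexes of $\cN$.) Both are bounded exact complexes of vector bundles, so they split locally. They therefore stay exact when we pull them back to $Z$ and tensor with \emph{any} coherent sheaf. This is why the singularities of $Z$ play no role.

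\begin{Lemma}\label{koszul}
Let $\cG$ be a coherent sheaf on $Z$ with $H^l(\cG\otimes f^*\Lambda^cE)\ne0$. Then $H^i(\cG\otimes L^s)\ne0$ for some integers $i,s$ with
$$
|i-l|\le c\qquad\text{and}\qquad i+s\ge l.
$$
\end{Lemma}

\begin{proof}
Breaking \eqref{K1} into short exact sequences, we find $0\le p\le c$ such that
$$
H^{l+p}\big(\cG\otimes f^*\Lambda^{c-p}T\otimes L^{-p}\big)\ne0.
$$
Doing the same with \eqref{K2} for $\Lambda^{c-p}T$, we find $0\le q\le c-p$ such that
$$
H^{l+p-q}\big(\cG\otimes f^*\Sym^q\cN\otimes L^{-p}\big)\ne0.
$$
Since every $e_a\ge2$, the bundle $\Sym^q\cN$ is a sum of line bundles $\cO(w)$ with $w\ge q$. For one of these we may take $i=l+p-q$ and $s=w-p$.
\end{proof}

We must avoid $i=0$, where there is no vanishing theorem to contradict. So we apply the Lemma with $l=c+1$.

\begin{Thm}\label{main}
Suppose $k\ge1$. Then $H^i\big(Z,\Omega_Z^{k-1}\otimes L^t\big)\ne0$ for some integers $i,t$ with
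\begin{equation}\label{range}
1\le i\le\min(n,\,2c+1)\qquad\text{and}\qquad i+t\ \ge\ k(e-1)+\eps-1.
\end{equation}
In particular $\reg\Omega_Z^{k-1}\ge k(e-1)+\eps$.
\end{Thm}

\begin{proof}
Take $j=k-1$ in Proposition \ref{survive}, so that $n-j=c+1$. By \eqref{det},
$$
\Lambda^nE^*\ \cong\ \Lambda^cE\otimes\det E^*\ \cong\ (\Lambda^cE)(e-2+\eps).
$$
Setting $t_0:=ke-n-2+\eps$, we conclude that
$$
H^{c+1}\big(\Omega_Z^{k-1}\otimes L^{t_0}\otimes f^*\Lambda^cE\big)\ \ne\ 0.
$$
Lemma \ref{koszul} now gives $H^i(\Omega_Z^{k-1}\otimes L^t)\ne0$, where $1\le i\le2c+1$ and
$$
i+t\ \ge\ t_0+c+1\ =\ k(e-1)+\eps-1.
$$
Finally $i\le n$ because $Z$ has dimension $n$.
\end{proof}

The bound on the regularity cannot be improved.

\begin{Prop}\label{linear}
Let $X$ be a hypersurface of degree $e\ge3$ and let $Z=X\cap\PP^{n+1}$ be a smooth transverse linear section with $k\ge1$. Then $\reg\Omega_Z^{k-1}=k(e-1)$.
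\end{Prop}

\begin{proof}
By Theorem \ref{main} it is enough to show that $\reg\Omega_Z^p\le(p+1)(e-1)$ for $0\le p\le n$. This is clear for $p=0$. For $p\ge1$ write $P=\PP^{n+1}$. Bott's formula \cite[Chapter I, \S1.1]{OSS} gives $\reg\Omega_P^p\le p+1$, so
$$
\reg\big(\Omega_P^p|_Z\big)\ \le\ p+e\ \le\ (p+1)(e-1).
$$
The claim follows by induction from
\[
0\To\Omega_Z^{p-1}(-e)\To\Omega_P^p|_Z\To\Omega_Z^p\To0.\qedhere
\]
\end{proof}

\section{Degrees and endomorphisms}\label{apps}
Since $2c+1=2n-2k+1$, the inequalities \eqref{range} force $t>0$ as soon as
\begin{equation}\label{large}
k\ge1\quad\text{and}\quad\eps+\max\big\{k(e-1)-(n+1),\ k(e+1)-2(n+1)\big\}>0.
\end{equation}

\begin{Def}
We call an integer $n$ \emph{large for $X$} if \eqref{large} holds with $k=2n-m$.
\end{Def}

Note that $k=2(n+1)-(m+2)$. Using the second entry of the maximum when $e=2$, and the first when $e\ge3$, we find that
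\begin{equation}\label{suff}
n+1>\lambda_e(m+2)\quad\Longrightarrow\quad n\text{ is large for }X,
\end{equation}
with $\lambda_e$ as in \eqref{lambda}. The condition $k\ge1$ holds here because $\lambda_e>\frac12$.

\subsection{Bounded degree}
We now argue as in \cite{KT}. Fujita's theorem \cite[Theorem 1.4.35]{La2} says the following. Given a coherent sheaf $\cG$ and an ample line bundle $A$ on a projective scheme, there is an integer $d_0>0$ such that $H^i(\cG\otimes A^{d_0}\otimes M)=0$ for all $i>0$ and all nef line bundles $M$.

\begin{Thm}\label{bounded}
Fix a projective variety $Z$ of dimension $n$ and an ample line bundle $A$ on it. There is an integer $d_0$, depending only on $(Z,A)$, with the following property. If $n$ is large for $X$ and $f\colon Z\to X$ is any morphism, then $f^*\cO(1)\otimes A^{-d_0}$ is not nef.
\end{Thm}

\begin{proof}
Take $d_0$ from Fujita's theorem for $\cG=\bigoplus_{j<n}\Omega_Z^j$. Let $L=f^*\cO(1)$ and suppose that $L\otimes A^{-d_0}$ is nef. Then $L$ is ample, so $f$ is finite. Moreover $L^t\otimes A^{-d_0}$ is nef for all $t\ge1$. So $H^i(\Omega_Z^{k-1}\otimes L^t)=0$ for all $i,t>0$, which contradicts Theorem \ref{main} and \eqref{large}.
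\end{proof}

So if $L$ is numerically equivalent to $dA$ then $d<d_0$. When $Z$ has Picard number one, this bounds the degree $(L^n)$ of every morphism $Z\to X$.

\subsection{Endomorphisms}
Composing with an endomorphism makes the degree grow, so we obtain our bound on the dimension.

\begin{Cor}\label{endo}
Suppose $Z$ has a polarised endomorphism and a finite morphism $f\colon Z\to X$. Then $\dim Z$ is not large for $X$. In particular
$$
\dim Z+1\ \le\ \lambda_e(m+2).
$$
\end{Cor}

\begin{proof}
Suppose $\psi^*A\cong A^q$ with $A$ ample and $q\ge2$. Since $L=f^*\cO(1)$ is ample, $L^a\otimes A^{-1}$ is nef for some $a>0$. Pulling back by $\psi^s$ shows that $(\psi^{s*}L)^a\otimes A^{-q^s}$ is nef. Hence $\psi^{s*}L\otimes A^{-d_0}$ is nef once $q^s\ge ad_0$. Now apply Theorem \ref{bounded} to $f\circ\psi^s$, and use \eqref{suff}.
\end{proof}

We do not actually need $Z$ to be preserved by the endomorphism.

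\begin{Cor}\label{DML}
Let $\Phi$ be an endomorphism of $\PP(V)$ given by forms of degree $q\ge2$. Let $Z\subset\PP(V)$ be a subvariety whose dimension is large for $X$. Then the set
$$
\big\{s\ge0\ \colon\ \Phi^s(Z)\subset X\big\}
$$
is finite, and its elements are bounded in terms of $Z$ alone.
\end{Cor}

\begin{proof}
Apply Theorem \ref{bounded} to $\Phi^s|_Z$ with $A=\cO_Z(1)$. It gives $q^s<d_0$.
\end{proof}

The dynamical Mordell--Lang conjecture \cite{BGT}, applied to the generic point of $Z$, predicts that this set is a union of a finite set and finitely many arithmetic progressions. So it holds in this case.

\subsection{Projective spaces}
When the cohomology of $Z$ is known we can use Theorem \ref{main} directly.

\begin{Cor}\label{Pn}
If there is a nonconstant morphism $\PP^n\to X$, then either $m\ge2n$ or $(2n-m)(e-1)+\eps\le n$. In either case
$$
m\ \ge\ 2n-\Big\lfloor\frac n{e-1}\Big\rfloor.
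$$
\end{Cor}

\begin{proof}
The morphism is finite. Suppose $k\ge1$ and take $i,t$ as in Theorem \ref{main}. By Bott's formula, either $t=0$ and $i=k-1$, or $t<0$ and $i=n$. Since $k\le n$, in both cases $i+t\le n-1$. Now use \eqref{range}.
\end{proof}

\section{Examples}\label{exs}
We return to hypersurfaces and generalise the join \eqref{join}. Most of the pieces we join will be singular, so we first count the variables needed to make the ambient hypersurface smooth.

\begin{Lemma}\label{smooth}
Let $G$ be a form of degree $e\ge2$ on $\C^N$, possibly zero, whose critical locus $\{dG=0\}$ has dimension at most $s$. Then there is a form $F(x,z)$ of degree $e$ on $\C^N\oplus\C^s$ which defines a smooth projective hypersurface and satisfies $F(x,0)=G(x)$.
\end{Lemma}

\begin{proof}
Take $F=G+\sum_{i=1}^sz_iH_i$ for general forms $H_i(x,z)$ of degree $e-1$. By Bertini's theorem $\{F=0\}$ is smooth away from $\{z=0\}$. At a singular point $(x,0)$ we would have $dG(x)=0$ and $H_i(x,0)=0$ for all $i$. But $s$ general forms of positive degree have no common zero on a projective scheme of dimension at most $s-1$.
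\end{proof}

\subsection{Blocks}
\begin{Def}
A \emph{block} of degree $e$ and dimension $\nu$ is an irreducible form $G$ of degree $e$ on $\C^{\nu+1}$, together with a map $\Psi\colon\C^{\nu+1}\to\C^{\nu+1}$ given by quartic forms. We require that $\Psi^{-1}(0)=\{0\}$ and that $\Psi$ preserves the cone $\{G=0\}$. Its \emph{gain} is $\nu-1-s$, where $s=\dim\{dG=0\}$.
\end{Def}

We use four kinds.
$$
\begin{array}{clcccc}
& G & \text{degree} & \nu & s & \text{gain}\\ \hline
\text{(a)} & x_1\cdots x_e-y_1\cdots y_e & e\ge2 & 2e-1 & 2e-4 & 2\\
\text{(b)} & x_1\cdots x_e-y^e & e\ge2 & e & e-2 & 1\\
\text{(c)} & \text{smooth plane cubic} & 3 & 2 & 0 & 1\\
\text{(d)} & \text{Kummer quartic} & 4 & 3 & 1 & 1
\end{array}
$$
In (a) and (b), $\Psi$ raises each coordinate to the fourth power. The values of $s$ come from the fact that $x_1\cdots x_e$ is critical exactly where two of the $x_i$ vanish.

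In (c), choose a flex as origin. Then $\cO(1)$ is symmetric, so $[2]^*\cO(1)\cong\cO(4)$. In (d), we embed $J/\pm1$ in $\PP^3$ by the second order theta functions $\vartheta_a(z)$, where $J$ is the Jacobian of a curve of genus $2$. The image is a quartic with sixteen nodes \cite[Chapter 10]{BL}. The $\vartheta_a(2z)$ are even theta functions of order eight, so they are sections of $\cO(4)$ on it.

On a hypersurface of positive dimension, every section of $\cO(4)$ is the restriction of a quartic form. So in both (c) and (d), multiplication by $2$ is given by a tuple $\Psi$ of quartic forms with no common zero on the projective hypersurface $\{G=0\}$. To remove the other common zeros we argue as in \cite{Fa}. Replace $\Psi$ by $\Psi+GP$, where $P$ is a general $(\nu+1)$-tuple of forms of degree $4-e$. Vanishing at a given point of $\PP^\nu\smallsetminus\{G=0\}$ imposes $\nu+1$ independent affine linear conditions on $P$. So for general $P$ there is no such point.

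\subsection{Joining blocks}
\begin{Prop}\label{joins}
Fix $n\ge0$ and a collection, possibly empty, of blocks $(G_i,\Psi_i)$ of degree $e$, with total dimension at most $n+1$ and total gain $g$. For any $m\ge\max(1,\,2n-g)$ there are
\begin{itemize}
\item a smooth hypersurface $X\subset\PP^{m+1}$ of degree $e$,
\item a subvariety $Z\subset X$ of dimension $n$, and
\item an endomorphism $\Phi$ of $\PP^{m+1}$, given by quartic forms, with $\Phi(Z)=Z$.
\end{itemize}
\end{Prop}

\begin{proof}
Set $l:=n+1-\sum\nu_i$. Consider the form $G=\sum G_i$ on
$$
W:=\C^l\oplus\bigoplus\nolimits_i\C^{\nu_i+1}.
$$
It vanishes on the irreducible cone
\begin{equation}\label{cone}
C:=\C^l\times\prod\nolimits_i\{G_i=0\},
\end{equation}
which has dimension $n+1$. The critical locus of $G$ has dimension $l+\sum s_i$, and
$$
\dim W+l+\sum s_i\ =\ 2(n+1)-g\ \le\ m+2.
$$
So Lemma \ref{smooth} extends $G$ to the equation of a smooth hypersurface $X\subset\PP^{m+1}$ containing $Z:=\PP(C)$. Define $\Phi$ by $\Psi_i$ on the $i$th block and by fourth powers on all other coordinates. It is a finite morphism which maps $Z$ into, and therefore onto, itself.
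\end{proof}

The restriction $\Phi|_Z$ is polarised by $\cO_Z(1)$. It remains to choose the blocks.

\begin{Thm}\label{examples}
Let $\mu_e:=\lambda_e$ for $e=2,3,4$, and $\mu_e:=\frac{2e-1}{4e-4}$ for $e\ge5$. For every $m\ge1$ there are $X,Z,\Phi$ as in Proposition \ref{joins} with
$$
\dim Z\ =\ \big\lfloor\mu_e(m+2)\big\rfloor-1.
$$
\end{Thm}

\begin{proof}
Set $w:=e-1$ if $e\in\{3,4\}$ and $w:=e-\frac12$ otherwise. In all cases $\mu_e^{-1}=2-w^{-1}$. Let $n+1:=\lfloor\mu_e(m+2)\rfloor$ and $g:=\lfloor(n+1)/w\rfloor$.

If $e=3$ or $4$, take $g$ blocks of type (c) or (d) respectively. Otherwise take $\lfloor g/2\rfloor$ blocks of type (a), together with one of type (b) if $g$ is odd. The total gain is $g$ and the total dimension is $\lceil gw\rceil\le n+1$. Finally
$$
2(n+1)-g\ =\ \big\lceil(n+1)/\mu_e\big\rceil\ \le\ m+2,
$$
so Proposition \ref{joins} applies.
\end{proof}

Thus Corollary \ref{endo} is sharp for hypersurfaces of degree $e\le4$. So is the range of dimensions in Theorem \ref{bounded}, since the morphisms $\Phi^s|_Z\colon Z\to X$ pull $\cO(1)$ back to $\cO_Z(4^s)$.

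Using only blocks of type (b) gives images of projective space.

\begin{Prop}\label{Pnex}
For all $n\ge1$ and $e\ge2$ there is a nonconstant morphism from $\PP^n$ to a smooth hypersurface of degree $e$ and dimension $2n-\lfloor(n+1)/e\rfloor$.
\end{Prop}

\begin{proof}
Apply Proposition \ref{joins} to $\lfloor(n+1)/e\rfloor$ blocks of type (b). Map $\C^e$ to each of their cones by
$$
(t_1,\dots,t_e)\ \longmapsto\ (t_1^e,\dots,t_e^e,\ t_1\cdots t_e),
$$
and map $\C^l$ to itself by $e$th powers. This gives a map from $\C^{n+1}$ to the cone \eqref{cone} which is homogeneous of degree $e$ and vanishes only at the origin.
\end{proof}

For $e=2$ and $n=3$ this is a nonconstant morphism from $\PP^3$ to the Pl\"ucker quadric. Such a morphism was found by Tango \cite{Ta}.

\begin{Rmk}
Characteristic zero is essential for the obstructions. Over a finite field every subvariety of $X$ has a polarised endomorphism, namely Frobenius. The proof of Proposition \ref{survive} needs the integer $j!\,(n-j)!\,(e-1)^j(L^n)$ to be nonzero in the ground field.
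\end{Rmk}

\end{document}
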